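\documentclass[12pt]{article}
\usepackage{a4,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Fixed energy R-separation with conformal coupling in arbitrary dimension and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compatibility condition of fixed energy $R$-separation for the conformally coupled potential, in irreducible coordinates and in every dimension $n\ge4$. If $n=4$, or if the metric is Riemannian or Lorentzian, separation occurs exactly when the metric is conformally flat, and the coordinates are then cyclidic. In all the remaining dimensions and signatures we construct scalar-flat counterexamples.
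\end{abstract}

Keywords: R-separation; St\"ackel matrix; conformal Laplacian; cyclidic coordinates.

\section{\large Introduction}

The Schr\"odinger equation
\begin{equation}\label{sch}
-\frac{\hbar^2}2\Delta\psi+(V-E)\psi=0
\end{equation}
on an $n$-dimensional manifold, with metric $\mathbf G$ of signature $(n_+,n_-)$, is {\em fixed energy R-separable} ({\em FER-separable}) in the coordinates $(q^i)$ when, for the given $E$, it has a complete family of solutions $\psi=R\prod_i\phi_i(q^i)$ with a common factor $R$. Chanu and Rastelli \cite{CR} reduced this property to three conditions, recalled in Theorem \ref{t:CR}. The first two are solved by a St\"ackel matrix. The third one, the {\em compatibility condition}, is in general an equation for the potential. It becomes a restriction on the geometry alone for the conformally invariant equation
\begin{equation}\label{yam}
\Delta\psi-c_n\,\Sc\,\psi=0,\qquad c_n=\frac{n-2}{4(n-1)},
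\end{equation}
where $\Sc$ is the scalar curvature. When $\Sc=0$, this is the ordinary Laplace equation. Which conformal classes and which coordinates satisfy the restriction?

The closest result is due to Chanachowicz, Chanu and McLenaghan \cite{CCM}. They proved that for $n=3$, in conformal separable coordinates without conformally ignorable variables, (\ref{yam}) is $R$-separable exactly when the metric is conformally flat. They left open the geometric meaning of the compatibility condition on a general manifold. In higher dimension, the conformally flat case is classical \cite{Bo,Ka}. Kalnins and Miller \cite{KM} described $R$-separation through conformal symmetry operators, and Michel, Radoux and \v Silhan \cite{MRS} found the obstruction for a conformal Killing tensor to be the symbol of such an operator. These criteria test a given metric, but do not determine the metrics that pass the test. Non conformally flat examples with ignorable coordinates are known \cite{KMc,Gr}. Equations with other potentials are treated in \cite{SS,DKN}.

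We answer the question for {\em irreducible} coordinates (Definition \ref{d:irr}), which for $n=3$ are those of \cite{CCM}. The main result is Theorem \ref{t:main}. If $n=4$, or if $\mathbf G$ is Riemannian or Lorentzian, then (\ref{yam}) is $R$-separable if and only if $\mathbf G$ is conformally flat, and the arbitrary functions of the St\"ackel matrix reduce to one polynomial of degree at most $n+2$. For instance, on a non-flat Ricci-flat manifold of these signatures the Laplace equation is never $R$-separable in irreducible coordinates (Corollary \ref{c:sch}). The range is sharp: the equivalence fails whenever $n\ge5$ and $n_\pm\ge2$ (Section \ref{s:ex}). We also obtain the form of the St\"ackel matrix of every exception. All statements are local, and the metric is assumed to be real-analytic.

The proof regards the rows of the St\"ackel matrix as $n$ curves in $\PP^{n-2}$. The compatibility condition requires the cancellation of certain poles, located where these curves meet a common hyperplane. Section \ref{s:geo} shows how to reach the poles, which lie outside the coordinate domain, and computes the residues. We borrow four classical tools: the Taylor homomorphism of differential algebra \cite{Ko}, a Terracini-type tangency argument, the Gale transform \cite{EP}, and the trace argument from the converse of Abel's theorem \cite{Gri}.

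\section{\large From FER-separation to a condition on the St\"ackel minors}

We work on a coordinate box, with $n\ge4$ and $g^{ii}\neq0$ for all $i$. Sums are written explicitly. A {\em St\"ackel matrix} is a regular $n\times n$ matrix whose $i$-th row depends on $q^i$ only. Orthogonal coordinates are {\em conformal separable} if $(g^{ii})$ is proportional to the last row of the inverse of a St\"ackel matrix. A {\em pseudo-St\"ackel factor} is a function of the form $\sum_ig^{ii}\theta_i(q^i)$. A family of $R$-separated solutions is {\em complete} if the functions $(\phi_i'/\phi_i,\phi_i''/\phi_i)$ have rank $2n-1$ with respect to its parameters.

\begin{theorem}[\cite{CR}]\label{t:CR}
Equation $(\ref{sch})$ is FER-separable if and only if the coordinates are orthogonal, they are conformal separable, and
\begin{equation}\label{comp}
\frac2{\hbar^2}(E-V)+\frac14\sum_ig^{ii}(2\partial_i\Gamma_i-\Gamma_i^2),\qquad \Gamma_i=-\partial_i\ln\big(\sqrt{|g|}\,|g^{ii}|\big),
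\end{equation}
is a pseudo-St\"ackel factor.
\end{theorem}

From now on the coordinates are conformal separable. Deleting the last column of the St\"ackel matrix, we obtain real vectors $\varphi_i(q^i)$ in $W=\C^{n-1}$, which we call the {\em rows}. Any $n-1$ of them are independent, and
\begin{equation}\label{rel}
\sum_ig^{ii}\varphi_i=0,\qquad g^{ii}\ \hbox{ is proportional to }\ \rho_i=(-1)^i\det(\varphi_j)_{j\ne i}.
\end{equation}
Let $L_i\subset W$ be the span of all the values of $\varphi_i$, and let $X_i\subset\PP(W)$ be the Zariski closure of the corresponding arc.

\begin{definition}\label{d:irr}\rm
The coordinates are {\em reducible} if there is a set $S$ of indices, with $1\le|S|\le n-2$, such that all the ratios $g^{jj}/g^{ll}$ with $j,l\notin S$ are independent of the variables $q^i$, $i\in S$. Otherwise they are {\em irreducible}.
\end{definition}

In irreducible coordinates we have
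\begin{equation}\label{irr}
\dim\sum_{i\in S}L_i>|S|\qquad(1\le|S|\le n-2).
\end{equation}
Indeed, if equality held, then (\ref{rel}) taken modulo $\sum_{i\in S}L_i$ would determine those ratios from the rows $\varphi_j$, $j\notin S$.

Put $h_k=-\frac12\ln|g^{kk}|$ and denote derivatives by commas. For distinct indices, the curvature of a diagonal metric is described by \cite{Ei}
\begin{align}
K_{ij}={}&-g^{ii}(h_{j,ii}+h_{j,i}^2-h_{j,i}h_{i,i})-g^{jj}(h_{i,jj}+h_{i,j}^2-h_{i,j}h_{j,j})\nonumber\\
&-\textstyle\sum_{k\ne i,j}g^{kk}h_{i,k}h_{j,k},\label{Kij}\\
K^k_{ij}={}&h_{k,ij}+h_{k,i}h_{k,j}-h_{k,i}h_{i,j}-h_{k,j}h_{j,i}.\label{Kkij}
\end{align}
Here $K_{ij}$ are the sectional curvatures, $K^k_{ij}=\pm g^{kk}R_{ikkj}$, and $\Sc=\sum_{i\ne j}K_{ij}$. The metric is conformally flat if and only if $K^k_{ij}$ does not depend on the index $k$ and $K_{ij}+K_{kl}=K_{il}+K_{kj}$.

\begin{proposition}
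Let $m_k=\ln|\rho_k|$. Equation $(\ref{yam})$ is $R$-separable if and only if there are functions $\theta_i(q^i)$ such that
\begin{equation}\label{U}
\sum_i\rho_i\Big[\sum_km_{k,ii}-\frac14\Big(\sum_km_{k,i}\Big)^2+\frac{n-2}4\sum_km_{k,i}^2\Big]=\sum_i\rho_i\theta_i .
\end{equation}
\end{proposition}

\begin{proof}
By conformal invariance we may take $g^{ii}=\rho_i$. Since $\partial_ig^{ii}=0$, we have $\Gamma_i=\frac12\sum_km_{k,i}$ and
\begin{equation}\label{two}
\begin{aligned}
\textstyle\frac14\sum_ig^{ii}(2\partial_i\Gamma_i-\Gamma_i^2)&=\textstyle\frac14\sum_ig^{ii}\big[\sum_km_{k,ii}-\frac14(\sum_km_{k,i})^2\big],\\
\Sc&=\textstyle\sum_ig^{ii}\big[\sum_km_{k,ii}-\frac14(\sum_km_{k,i})^2-\frac14\sum_km_{k,i}^2\big].
\end{aligned}
\end{equation}
For $\frac2{\hbar^2}(V-E)=c_n\Sc$, the left-hand side of (\ref{U}) is therefore $4(n-1)$ times (\ref{comp}).
\end{proof}

The $\theta_i$ are analytic, as one sees by restricting (\ref{U}) to the coordinate lines.

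\section{\large Geometry of the hyperplane sections of the rows}\label{s:geo}

In this section the coordinates are irreducible.

\subsection{Formal continuation}

Let $\K\subset\C$ be a countable algebraically closed field containing the Taylor coefficients at one point of all the $\varphi_i$ and, when (\ref{U}) holds, of the $\theta_i$. Let $\K_i$ be the differential field generated over $\K$ by $\theta_i$ and the components of $\varphi_i$. It is countable, and its constants are $\K$. Each $\K$-embedding $\chi:\K_i\to\C$ gives an injective differential homomorphism
$$
\K_i\to\C[[q^i]],\qquad f\mapsto\sum_m\chi(f^{(m)})\,(q^i)^m/m!\,.
$$
We call the image of $(\varphi_i,\theta_i)$ a {\em continuation} of the $i$-th row.

\begin{lemma}\label{l:tr}
A polynomial identity with complex coefficients among the $\varphi_i$, the $\theta_i$ and their derivatives holds for the original functions if and only if it holds for given continuations.
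\end{lemma}

\begin{proof}
Elements of $\K_i$ which are independent over $\K$ have a nonzero Wronskian, and so have their images. Hence both families are independent over $\C$. In both cases, then, the identity means that one and the same element of $\K_1\otimes_\K\cdots\otimes_\K\K_n\otimes_\K\C$ is zero.
\end{proof}

In particular, a continuation has the same $L_i$ and $X_i$ as the original row. We denote it by the same symbol.

A covector $\ell_0\in W^*$ is {\em admissible} if its components are algebraically independent over $\K$. Admissible covectors are Zariski dense, and some of them are real. A continuation {\em crosses} $\ell_0$ if $\ell_0(\varphi_i(0))=0$ and $\ell_0(\varphi_i'(0))\ne0$. A set of continuations is in {\em general position} if they all cross $\ell_0$ and any $n-2$ of the vectors $\varphi_i(0)$ are independent.

\subsection{Variation of the hyperplane}

Let $\mathcal O$ be the ring of formal power series in the components of $\ell-\ell_0$, and let $\F$ be its fraction field. For a row crossing $\ell_0$, the equation $\ell(\varphi_i(q^i))=0$ defines $q^i(\ell)\in\mathcal O$. We evaluate the row at $q^i(\ell)$ and set
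$$
t_i=\ell(\varphi_i'),\qquad e_i=\varphi_i/t_i,\qquad d_i=\varphi_i'/t_i,\qquad b_i=\ell(\varphi_i'')/t_i .
$$
Linear algebra is done over $\mathcal O$ or $\F$ without change of notation. If $\nabla_\xi$ is the derivative in the direction $\xi\in W^*$, then
\begin{equation}\label{var}
\nabla_\xi q^i=-\xi(e_i),\qquad\nabla_\xi\ln t_i=\xi(d_i)-b_i\,\xi(e_i).
\end{equation}
Differentiating a relation $\sum a_ie_i=0$, we obtain
\begin{equation}\label{drel}
\sum_i(\nabla_\xi a_i-a_i\nabla_\xi\ln t_i)\,e_i=\sum_ia_i\,\xi(e_i)\,d_i .
\end{equation}

\begin{lemma}\label{l:stab}
Let $\mathcal T\subset W^*\otimes\F$ be a subspace. Suppose that $\sum_{i\in S}\mu_i\,v_i\otimes\varphi_i=0$, where $\mu_i\in\F$ and the vectors $v_i$ are nonzero and $\nabla_\xi v_i=0$ for $\xi\in\mathcal T$. Let $J\subset S$ be the set of indices with $e_i|_{\mathcal T}\ne0$. Assume that the linear forms $e_i|_{\mathcal T}$, $i\in J$, have rank $m$ and linearly independent squares. Let $\mathcal I$ be spanned by the $v_i\otimes\varphi_i$ $(i\in S)$ and the $v_i\otimes\varphi_i'$ $(i\in J)$. Then
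$$
\dim\mathcal I\le|S|+|J|-1-m,\qquad v_i\otimes L_i\subset\mathcal I\quad(i\in J).
$$
\end{lemma}

\begin{proof}
The given relation and its first derivatives along $\mathcal T$ provide $1+m$ independent relations among the generators. A second derivative gives $\sum_J\mu_i\,\xi(e_i)^2\,v_i\otimes\varphi_i''\in\mathcal I$ for every $\xi\in\mathcal T$. Hence $v_i\otimes\varphi_i''\in\mathcal I$ for $i\in J$. Thus $\mathcal I$ is stable under $\mathcal T$, and it contains $v_i\otimes\varphi_i^{(j)}$ for all $j$ and all $i\in J$.
\end{proof}

\begin{proposition}\label{p:gen}
Suppose that the $X_i$ are not all equal to one rational normal curve of degree $n-2$. For each admissible $\ell_0$, one of the following holds:

{\rm(a)} the $n$ rows have continuations in general position;

{\rm(b)} there is an index $k$ such that the other $n-1$ rows have continuations in general position, and $L_k=L_i=W$ for some $i\ne k$.
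\end{proposition}

\begin{proof}
We first construct crossing continuations. Suppose that the first component of $\varphi_i$ is nonzero. Adjoin to $\K_i$ indeterminate constants $\hat\ell_2,\dots,\hat\ell_{n-1}$, and define $\hat\ell_1$ by $\hat\ell(\varphi_i)=0$. Since $\dim L_i\ge2$, we have $\hat\ell_1'\ne0$. Therefore $\hat\ell(\varphi_i')\neq0$, and the components of $\hat\ell$ are algebraically independent over $\K$. Any $\K$-embedding of $\K_i(\hat\ell)$ in $\C$ sending $\hat\ell$ to $\ell_0$ gives a crossing continuation.

Its base point $[\varphi_i(0)]$ is a $\K$-generic point of $X_i$, so different varieties $X_i$ give different points. There are infinitely many choices for this point if $\dim X_i\ge2$, and $\deg X_i$ choices if $X_i$ is a curve. Thus the $n$ points can be chosen distinct, unless $m$ rows share a curve $X$ with $\deg X<m$. The span of such a curve has dimension at most $\deg X+1\le m$. By (\ref{irr}) we have $m\ge n-1$, so that $X$ spans $W$ and $\deg X\ge n-2$. Since $(m,\deg X)=(n,n-2)$ is excluded, $\deg X=m-1$. In this case we discard one row $k$ lying on $X$, and choose the other points distinct.

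Consider now, over $\F$, a minimal dependent set $S$ of the chosen $\varphi_i$. Since the base points are distinct, $|S|\ge3$. The $e_i$, $i\in S$, then have rank $|S|-1$ and independent squares. Lemma \ref{l:stab}, with $v_i=1$ and $\mathcal T=W^*\otimes\F$, gives $\dim\sum_SL_i\le|S|$. Hence $|S|\ge n-1$ by (\ref{irr}), and general position holds over $\F$.

Finally, evaluation at $q^i(\ell)$ embeds $\K_i$ in $\F$. The images and the components of $\ell$ generate a countable field, which embeds in $\C$ over $\K$ with $\ell\mapsto\ell_0$. The composite embeddings give continuations in general position.
\end{proof}

\subsection{The residue along a minor}

Fix $k$, and suppose that the rows $i\ne k$ are in general position. The $k$-th row is continued arbitrarily. In this subsection all sums run over indices different from $k$.

Put $z=\rho_k$ and $z_i=\partial_iz$. Let $\rho_l(w)$ be obtained from $z$ by replacing $\varphi_l$ with $w\in W$. Then
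\begin{equation}\label{cram}
\sum_l\rho_l(w)\varphi_l=zw,\qquad\rho_l=\rho_l(-\varphi_k),\qquad z_i=\rho_i(\varphi_i'),\qquad z_{ii}=\rho_i(\varphi_i'').
\end{equation}
The formal hypersurface $z=0$ is smooth, and $\ell\mapsto(q^i(\ell))_{i\ne k}$ is a submersion onto it. On it we have $\rho_l(w)=\mu_l\,\ell(w)$, where the $\mu_l$ are units and $\sum\mu_l\varphi_l=0$. In particular, $z$ does not divide $\rho_l$ for $l\ne k$. Setting $a_i=z_i=\mu_it_i$, we get $\sum a_ie_i=0$ and $z_{ii}=a_ib_i$. We put
$$
\tau_i=a_i^3/t_i,\qquad s=\sum_i\tau_i .
$$
When $s=0$, there is a linear form $\beta$ on $\ker\ell$ with $\beta(e_i)=a_i^2/t_i$. For a vector $w$ with $\ell(w)=1$, we choose coefficients $c_{il}$ such that $w-d_i=\sum_lc_{il}a_le_l$.

\begin{proposition}\label{p:res}
Under these assumptions $\mathbf G$ is not conformally flat. If $(\ref{U})$ holds, then $(n-7)s=0$, and there is a linear form $\mathcal R$ on $W$ which vanishes on $L_k$ and has the following properties.

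{\rm(i)} If $n=7$, then $\mathcal R(a_le_l)=3\tau_l-\frac12s$.

{\rm(ii)} If $s=0$, then $\mathcal R=\frac34(n-3)\beta$ on $\ker\ell$. Moreover, for $\ell(w)=1$,
\begin{equation}\label{res}
\textstyle\frac43\mathcal R(w)=-2N+\sum_j\beta(w-d_j)+2\sum_ja_j^2b_j/t_j,
\end{equation}
where, for any $j\ne k$,
\begin{equation}\label{N}
\textstyle N=3\beta(w-d_j)+2\sum_i\tau_i(c_{ij}-c_{ii})+2a_j^2b_j/t_j .
\end{equation}
\end{proposition}

\begin{proof}
Take $g^{ii}=\rho_i$. By (\ref{Kkij}), $K^k_{ij}$ has the double pole $\frac34z_iz_j/z^2$, whereas $K^l_{ij}$ is regular along $z=0$ for $l\ne k$. This proves the first claim, by Lemma \ref{l:tr}.

Up to terms regular along $z=0$, the left-hand side of (\ref{U}) is
$$
\frac{n-7}{4z^2}\sum_i\rho_iz_i^2+\frac{\mathcal L}z,\qquad\mathcal L=\sum_i\rho_i\Big(z_{ii}-\frac12z_i\sum_lm_{l,i}\Big).
$$
We regard the $\rho_l$ as functions of $w=-\varphi_k$. On $z=0$ we have $\sum\rho_iz_i^2=\ell(w)s$, whence $(n-7)s=0$. If $s=0$, write $\sum\rho_iz_i^2=zN$. On $z=0$ the residue is $\mathcal R=\frac{n-7}4N+\mathcal L$, the first term being omitted for $n=7$. It is linear in $w$. It vanishes at $w=-\varphi_k(q^k)$ identically in $q^k$, hence on $L_k$.

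Let $\ell(w)=1$. Differentiating the first identity of (\ref{cram}) with respect to $q^i$ gives $\sum_lm_{l,i}a_le_l=a_i(w-d_i)$. Since $m_{i,i}=0$, it follows that
$$
m_{l,i}=a_i(c_{il}-c_{ii}).
$$
The same formula with $w=d_i$, applied to $z_i=\rho_i(\varphi_i')$, gives
$$
z_{ij}=a_ia_j(c_{ij}+c_{ji}-c_{ii}-c_{jj})\qquad(i\ne j).
$$
The first formula yields
\begin{equation}\label{L}
\textstyle\mathcal L=\sum_ia_i^2b_i/t_i-\frac12\sum_{i,l}\tau_i(c_{il}-c_{ii}).
\end{equation}
Adding $\sum\alpha_la_le_l$ to $w$ adds $\alpha_l$ to $c_{il}$, and this proves (i).

If $s=0$, then $a_jN=\partial_j\sum_i\rho_iz_i^2=\sum_i\tau_i(m_{i,j}+2z_{ij}/a_i)$. Since $\sum_i\tau_ic_{ji}=\beta(w-d_j)$, this is (\ref{N}). We sum (\ref{N}) over the $n-1$ values of $j$ and substitute in (\ref{L}), which gives (\ref{res}). Finally, adding $w'\in\ker\ell$ to $w$ increases $N$ by $\beta(w')$. Hence it increases $\frac43\mathcal R$ by $(n-3)\beta(w')$.
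\end{proof}

\section{\large Criteria for the R-separation of the conformally invariant equation}

\subsection{Cyclidic coordinates}

\begin{definition}\rm
The coordinates are {\em cyclidic} if, near each point of a dense open set and after a change $x_i=x_i(q^i)$, the metric is conformal to
\begin{equation}\label{ben}
g^{ii}=f_i(x_i)/\Pi_i,\qquad\Pi_i=\textstyle\prod_{j\ne i}(x_i-x_j),
\end{equation}
where all the $f_i$ are equal to one polynomial of degree at most $n+2$.
\end{definition}

\begin{proposition}\label{p:ben}
Suppose that all the $X_i$ are equal to one rational normal curve of degree $n-2$. Then the following are equivalent: $(\ref{yam})$ is $R$-separable; $\mathbf G$ is conformally flat; the coordinates are cyclidic.
\end{proposition}

\begin{proof}
In a suitable real basis, $\varphi_i$ is proportional to $(1,x_i,\dots,x_i^{n-2})$. By (\ref{rel}) we may assume (\ref{ben}), with arbitrary $f_i$. Put $\mathcal F=\sum_if_i/\Pi_i$, and denote its derivatives by subscripts. From $h_{j,i}=\frac1{2(x_i-x_j)}$ and (\ref{Kij})--(\ref{Kkij}) we get $K^k_{ij}=0$ and $K_{ij}=-\frac14\mathcal F_{ij}$. Each $\Gamma_i$ depends on $x_i$ only, so (\ref{yam}) is $R$-separable exactly when $\Sc$ is a pseudo-St\"ackel factor.

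Every such factor $u$ satisfies the Euler--Poisson--Darboux equations $\mathcal E_{ij}u:=\partial_i\partial_j\big((x_i-x_j)u\big)=0$ (cf.\ \cite{SS}). In particular
\begin{equation}\label{epd}
(x_i-x_j)\mathcal F_{ij}=\mathcal F_i-\mathcal F_j .
\end{equation}
We have $4\Sc=\sum_l\mathcal F_{ll}-\sum_lf_l''/\Pi_l$ and $\mathcal E_{ij}\sum_l\mathcal F_{ll}=-2(\mathcal F_{iij}-\mathcal F_{ijj})$. Thus $R$-separation implies
\begin{equation}\label{third}
\mathcal F_{iij}=\mathcal F_{ijj}\qquad(i\ne j).
\end{equation}

Conformal flatness also implies (\ref{third}). Indeed, for distinct indices, (\ref{epd}) gives $\mathcal F_{ij}-\mathcal F_{kj}=(x_i-x_k)\mathcal F_{ijk}$. So the condition on the $K_{ij}$ says that all the $\mathcal F_{ijk}$ are equal to one function $\omega$. Then $(x_j-x_l)\mathcal F_{ijkl}=\mathcal F_{ijk}-\mathcal F_{ilk}=0$, so $\omega$ is constant. Applying $\partial_i\partial_j$ to (\ref{epd}) for the pair $(i,k)$, we find $\mathcal F_{iij}=2\omega$.

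Assume (\ref{third}). Applying $\partial_i\partial_j$ to (\ref{epd}) gives $\mathcal F_{iijj}=0$, and hence $\mathcal F_{iiij}=0$. Applying $\partial_i^2$ gives $\mathcal F_{iii}=3\mathcal F_{iij}$, and hence $\mathcal F_{iiii}=0$. Thus $\mathcal F$ is a polynomial of degree at most three in each variable. It follows that $f_i=\Pi_i\mathcal F-\sum_{k\ne i}f_k\Pi_i/\Pi_k$ is a polynomial in $x_i$ of degree at most $n+2$. Moreover $f_i=f_j$, because $\mathcal F$ has no pole at $x_i=x_j$.

Conversely, in cyclidic coordinates $\mathcal F$ is a combination of the complete symmetric polynomials of degree at most three. Then $K_{ij}=\alpha+\alpha'(x_i+x_j+\sum_lx_l)$ with $\alpha,\alpha'$ constant, and the metric is conformally flat. Also, $\Sc$ is a combination of the pseudo-St\"ackel factors $1=\sum x_i^{n-1}/\Pi_i$ and $\sum x_i=\sum x_i^n/\Pi_i$.
\end{proof}

\subsection{The cubic condition}

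In this subsection and in the next two, the coordinates are irreducible, (\ref{U}) holds, and the $X_i$ are not all equal to one rational normal curve of degree $n-2$. We fix an arbitrary admissible $\ell_0$.

\begin{lemma}
Case {\rm(b)} of Proposition $\ref{p:gen}$ does not occur.
\end{lemma}

\begin{proof}
In case (b) we have $\mathcal R=0$. Since $\beta\ne0$, Proposition \ref{p:res} leaves only the possibility that $n=7$ and all the $\tau_l$ are equal. Rescale the relation $a$ so that $a_l^3=t_l$, and put $f_i=d_i-\frac25b_ie_i$. Then (\ref{var}) and (\ref{drel}) give $M+\frac23M^T=0$, where $M=\sum_{i\ne k}a_if_i\otimes e_i$. Hence $M=0$. As $a$ is the only relation among these $e_i$, all the $f_i$ coincide.

Therefore $\varphi_i\wedge\varphi_i'\wedge\varphi_j\wedge\varphi_j'=0$ for $i,j\ne k$, identically in $q^i$ and $q^j$. The image of $\varphi_i$ modulo $\langle\varphi_j(0),\varphi_j'(0)\rangle$ then has a constant direction. So $\dim L_i\le3$ for every $i\neq k$, contrary to (b).
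\end{proof}

Thus the $n$ rows are in general position. The relations $\sum_{i=1}^na_ie_i=0$ form a plane $\A$, on which the $a_i$ are pairwise non-proportional linear forms. Let $a^{(k)}$ span the line $a_k=0$. Proposition \ref{p:res} applies to each $a^{(k)}$; its statements are homogeneous in $a$, so the normalization is immaterial. We regard $\tau_i=a_i^3/t_i$ and $s=\sum_{i=1}^n\tau_i$ as cubic forms on $\A$. Whenever an index $k$ is fixed, $a'$ denotes an element of $\A$ with $a'_k=1$, so that $e_k=-\sum_{l\ne k}a_l'e_l$.

\begin{proposition}\label{p:cub}
The cubic form $s$ vanishes identically, and $n\ge5$.
\end{proposition}

\begin{proof}
For $n\ne7$, the form $s$ vanishes on the $n\ge4$ lines $a_k=0$, hence identically. The cubes of four non-proportional binary linear forms are independent, so $n\ne4$. It remains to exclude the case $n=7$, $s\ne0$.

{\em Step 1: a condition on seven points.} At $a=a^{(k)}$, the equation $\mathcal R(e_k)=0$ reads $\sum_{l\ne k}(3\tau_l-\frac12s)a_l'/a_l=0$. Write $s$ and $T=\prod_la_l$ as polynomials in an affine coordinate $\zeta$ on $\PP(\A)$. The equation says that $sT''=4s'T'$ at the $k$-th root of $T$. The expression $sT''-4s'T'+7s''T$ is the second transvectant of the binary forms $s$ and $T$, a covariant of degree six. As it has seven zeros,
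\begin{equation}\label{trans}
sT''-4s'T'+7s''T=0 .
\end{equation}
Let $\mathcal C$ be the set of configurations of seven distinct points of $\PP^1$, modulo projectivities, for which (\ref{trans}) has a cubic solution $s\neq0$. It is Zariski closed.

We claim that $\dim\mathcal C\le1$ and that $\mathcal C$ contains no configuration of real points. Move a root of $s$ to infinity and normalize $s$ to $1$, $\zeta$ or $\zeta^2+\delta$. If $T$ is real, this can be done over $\mathbb R$. In the first two cases $\deg T\le5$, so $T$ has a multiple root at infinity. In the third case the solutions with simple roots are multiples of
$$
T=\zeta^7+7\delta\zeta^5+35\delta^2\zeta^3-35\delta^3\zeta+\gamma(7\zeta^2-\delta).
$$
Up to rescaling $\zeta$, they depend on one parameter. The sum of the fourth powers of the roots is $-42\delta^2$, so the roots cannot be real and distinct. This proves the claim.

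{\em Step 2: a real configuration in $\mathcal C$.} Choose a basis $(\mu_i)$, $(\mu_ix_i)$ of the relations among the $\varphi_i$, with all $\mu_i\ne0$ and three of the $x_i$ constant. Then $x=(x_i)$ is the configuration of the roots of $T$, the Gale transform of the seven points $[\varphi_i]$. With $v_i=(1,x_i)$ we have $\sum\mu_i\,v_i\otimes\varphi_i=0$. Since $x\in\mathcal C$, the differentials $dx_i$ span a space $\F\eta$, where $\eta\in\ker\ell$ may be zero. There are two cases.

Suppose first that, after renumbering, $\eta\in\langle e_1,e_2\rangle$. Apply Lemma \ref{l:stab} with $\mathcal T=\langle e_1,e_2\rangle^\perp$. Here $J=\{3,\dots,7\}$ and $m=3$, and the squares are independent, since five points in general position impose independent conditions on conics. Hence $\dim\mathcal I\le8$. The vectors $v_l\otimes\varphi_l$ span a six-dimensional subspace of $\F^2\otimes\ker\ell$, while $v_3\otimes\varphi_3'$ and $v_4\otimes\varphi_4'$ are independent modulo $\F^2\otimes\ker\ell$. Therefore, for $i\ge3$ and $w\in L_i\cap\ker\ell$, we can write $v_i\otimes w=\sum_l\alpha_l\,v_l\otimes\varphi_l$. This gives $\sum_l\alpha_l(x_l-x_i)\varphi_l=0$. So $\alpha_l/\mu_l$ is the same for all $l\ne i$, and $w$ is a multiple of $\varphi_i$. Thus $X_3,\dots,X_7$ are lines.

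Let $\mathcal Z$ be the variety of the tuples $([\ell],p_1,\dots,p_7)$ such that $\ell$ vanishes on no $L_i$, $p_i\in X_i\cap\PP(\ker\ell)$, and any five $p_i$ are independent. It is open in a projective bundle over an open subset of $X_1\times X_2$. So it is irreducible, and its real points are Zariski dense. Our formal family is also dense in it, because $q^1,q^2$ are part of a system of coordinates for $[\ell]$. Hence the Gale transform maps $\mathcal Z$ into $\mathcal C$.

Suppose next that $\eta$ lies in no plane $\langle e_i,e_j\rangle$, and take $\mathcal T=\eta^\perp$. A nontrivial relation among the squares of the $e_i|_{\mathcal T}$ would give a nonzero tensor $\sum\gamma_ie_i^2$ divisible by $\eta$, hence of rank at most two. If $j$ of the $\gamma_i$ are nonzero, general position shows that the rank is at least $j-2\max(0,j-5)$. This forces $j\le2$, and then $\eta$ lies in one of the excluded planes. So Lemma \ref{l:stab} applies with $m=4$, and the map
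$$
\textstyle\bigoplus_iL_i\to\F^2\otimes W,\qquad(w_i)\mapsto\sum_iv_i\otimes w_i,
$$
has rank at most $9$.

Define $\mathcal Z$ as before, but with $\PP(L_i)$ in place of $X_i$. It is irreducible, its real points are dense, and its dimension is $\sum\dim L_i-9$. The kernel of the above map contains $(\mu_i\varphi_i)$. Its general elements, taken up to a factor, give distinct points of $\mathcal Z$ with Gale transform $x$. So the fibre over $x$ has codimension at most one. Since $\eta\ne0$, $x$ is the generic point of a curve in $\mathcal C$. The preimage of this curve is therefore dense, and again $\mathcal Z$ is mapped into $\mathcal C$.

In both cases a real point of $\mathcal Z$ gives a real configuration in $\mathcal C$, which contradicts Step 1.
\end{proof}

\subsection{A quadratic family of covectors}

\begin{proposition}\label{p:beta}
There is a quadratic map $\A\to W^*$, $a\mapsto\beta_a$, with coefficients in $\mathcal O$, such that $\beta_a(\varphi_i)=a_i^2$ for all $i$, and $\beta_a$ vanishes on $L_k$ whenever $a_k=0$.
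\end{proposition}

\begin{proof}
Polarizing $s=0$, we get $\sum a_i^2u_i/t_i=0$ for all $a,u\in\A$. So the equations $\beta_a(e_i)=a_i^2/t_i$ define $\beta_a$ on $\ker\ell$. We fix $w_0$ with $\ell(w_0)=1$, and provisionally extend $\beta_a$ by $\beta_a(w_0)=0$. Apply $\beta_a$ to (\ref{drel}), and eliminate $\nabla_\xi a_i$ by means of $\sum\tau_i(3\nabla_\xi\ln a_i-\nabla_\xi\ln t_i)=0$. Since $\xi$ is arbitrary, (\ref{var}) gives
\begin{equation}\label{star}
\sum_i\big[(3a_i\beta_a(d_i)-2b_i\tau_i)\,e_i+2\tau_id_i\big]=0\qquad(a\in\A).
\end{equation}
This identity does not depend on the chosen extension. Write $d_i=w_0+\sum_{l=1}^nC_{il}e_l$. Then (\ref{star}) says that
$$
\textstyle r_l(a)=3a_l\beta_a(d_l)-2b_l\tau_l+2\sum_i\tau_iC_{il}
$$
defines a cubic map $r:\A\to\A$. Its divergence is a quadratic form on $\A$.

Fix $k$, and evaluate (\ref{res}) for $a=a^{(k)}$ and $w=d_k$. Put $\hat C_{il}=C_{il}-C_{ik}a_l'$. We can take $a_lc_{il}=\hat C_{kl}-\hat C_{il}$. Write $r(a)=r_0\,a+r_k(a)\,a'$, where $r_k(a)=2\sum_i\tau_iC_{ik}$. Then, for $j\ne k$,
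\begin{align*}
\textstyle2\sum_{i\neq k}\tau_ic_{ij}&=-r_0+3\beta_a(d_j)-2a_j^2b_j/t_j,\\
\textstyle\sum_{i\ne k}\tau_ic_{ii}&=\textstyle\beta_a(d_k)-\sum_ia_i^2C_{ii}/t_i+\sum_ia_i^2a_i'C_{ik}/t_i,\\
\operatorname{div}r(a)&=\textstyle3r_0+3\beta_a(d_k)+6\sum_ia_i^2a_i'C_{ik}/t_i .
\end{align*}
The last line is the trace of the differential of $r$ in the basis $(a,a')$. Substituting in (\ref{N}), we find
$$
\textstyle N=2\beta_a(d_k)-\frac13\operatorname{div}r(a)+2\sum_ia_i^2C_{ii}/t_i .
$$
Hence $0=\frac43\mathcal R(d_k)=(n-4)\beta_a(d_k)+\nu(a)$, where
$$
\textstyle\nu(a)=\frac23\operatorname{div}r(a)-\sum_{i=1}^n\big[\beta_a(d_i)+a_i^2(4C_{ii}-2b_i)/t_i\big]
$$
is a quadratic form on $\A$ which does not depend on $k$.

We now replace $\beta_a$ by $\beta_a+\nu(a)\ell/(n-4)$. Then $\beta_{a^{(k)}}(d_k)=0$ for every $k$. By Proposition \ref{p:res}(ii), $\beta_{a^{(k)}}$ also vanishes on $L_k\cap\ker\ell$, and so on all of $L_k$.
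\end{proof}

Let $\beta_{a,u}$ be the polarization of $\beta_a$, and let $\mathcal D$ be the span of $\ell$ and of all the $\beta_a$. Since $\beta_a(\varphi_i')$ vanishes when $a_i=0$, we can write $\beta_a(\varphi_i')=2a_i\omega_i(a)$, with $\omega_i$ linear. We put $\kappa_k=\omega_k(a^{(k)})$.

\begin{lemma}\label{l:par}
For $\xi\in\mathcal D$ and any section $a$ of $\A$, the vector $D_\xi a$ with components $\nabla_\xi a_i+\xi(e_i)\omega_i(a)$ belongs to $\A$. Moreover,
\begin{equation}\label{dbeta}
\nabla_\xi\beta_a=2\beta_{a,D_\xi a}+H(a;\xi)\,\ell,\qquad H(a^{(k)};\xi)=-2\kappa_k^2\,\xi(e_k)/t_k,
\end{equation}
where $H$ is quadratic in $a$ and linear in $\xi$. Finally,
\begin{equation}\label{restr}
\beta_{a^{(k)},a'}=\kappa_k\,\ell/t_k\qquad\hbox{on }L_k .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi=\ell$, the first claim follows at once from (\ref{drel}). For $\xi=\beta_u$ we have $\xi(e_i)=u_i^2/t_i$ and $\nabla_\xi\ln t_i=(2u_i\omega_i(u)-b_iu_i^2)/t_i$. The polarization of (\ref{star}) is
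$$
\sum_i\frac1{t_i}\Big[\big(u_i^2\omega_i(a)+2a_iu_i\omega_i(u)-b_ia_iu_i^2\big)e_i+a_iu_i^2d_i\Big]=0 .
$$
Inserting it in (\ref{drel}) gives $\sum(D_\xi a)_ie_i=0$.

Differentiating $\beta_a(\varphi_i)=a_i^2$, we get $(\nabla_\xi\beta_a)(\varphi_i)=2a_i(D_\xi a)_i$. The $\varphi_i$ span $\ker\ell$, so the first formula of (\ref{dbeta}) follows. For $a=a^{(k)}$, both $\beta_a$ and $\nabla_\xi\beta_a$ vanish on $L_k$, and $(D_\xi a)_k=\xi(e_k)\kappa_k$. Therefore
\begin{equation}\label{onL}
2\xi(e_k)\kappa_k\,\beta_{a,a'}+H(a;\xi)\,\ell=0\qquad\hbox{on }L_k .
\end{equation}
Evaluation on $\varphi_k'$, where $\beta_{a,a'}(\varphi_k')=\kappa_k$, gives the second formula. If $\kappa_k\ne0$ in $\F$, then (\ref{onL}) also gives (\ref{restr}).

Let $[a,u]$ be an area form on $\A$. We have $H(a^{(k)};\beta_u)=-2\kappa_k^2u_k^2/t_k^2$. So the quartic $H(u;\beta_u)$ vanishes on $n\ge5$ lines, and $H(a;\beta_u)=[a,u]H_1(a,u)$ with $H_1$ bilinear. The quadratic form $H_1(u,u)$ vanishes on the same lines. Thus $H(a;\beta_u)=H_0[a,u]^2$ for a scalar $H_0$. It follows that, if one $\kappa_k$ is zero, then all of them are, and $H=0$.

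In this remaining case, let $a=a^{(k)}$ and $\gamma=\beta_{a,a'}$. Since $D_\xi a$ is a multiple of $a$, the polarization of (\ref{dbeta}) shows that $\nabla_\xi\gamma$ is a multiple of $\gamma$ on $L_k$. Differentiating $\gamma(\varphi_k)=0$ repeatedly along $\xi=\beta_{a'}$, we find that $\gamma$ annihilates all the derivatives of $\varphi_k$. This is (\ref{restr}).
\end{proof}

\subsection{Integration}

\begin{proposition}\label{p:lines}
The original rows have the form
\begin{equation}\label{lines}
\varphi_i=\big(\pi_i(y_i)\,y_i'\big)^2(A_i+y_iB_i),
\end{equation}
where $y_i(q^i)$ is a real function, $\pi_i$ is a real polynomial and $A_i,B_i$ are constant real vectors. Moreover $n_+\ge2$ and $n_-\ge2$.
\end{proposition}

\begin{proof}
{\em Step 1: rationality.} By (\ref{restr}), each element of $\mathcal D$ restricts on $L_i$ to a combination of $\ell$ and of one further covector $\lambda_i$. More precisely, if $u=\alpha a^{(i)}+u_ia'$, where now $a'_i=1$, then
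\begin{equation}\label{lam}
\beta_u=u_i^2\lambda_i+2\alpha u_i\kappa_i\,\ell/t_i\quad\hbox{on }L_i,\qquad\lambda_i=\beta_{a'}|_{L_i}.
\end{equation}

Fix $k$ and $a=a^{(k)}$, and put $\mathcal P=\langle\ell,\beta_a,\beta_{a,a'}\rangle$. For $\xi\in\mathcal P$ we have $\xi(e_k)=0$. So $D_\xi a$ is a multiple of $a$, and $H(a;\xi)=0$. By (\ref{dbeta}), $\nabla_\xi\mathcal P\subset\mathcal P$, and $\nabla_\xi\beta_a$ is a multiple of $\beta_a$. Thus $\mathcal P$ is involutive and constant along its leaves. Its leaf through $\ell_0$ is a linear subspace, on which $\beta_a$ has a constant direction.

Let $\beta$ and $\gamma$ be the values of $\beta_a$ and $\beta_{a,a'}$ at $\ell_0$. For $i\ne k$, the series $Y_i=\ell_0(\varphi_i)/\beta(\varphi_i)$ is a local coordinate on the $i$-th row. By (\ref{lam}) we have $\gamma(\varphi_i)/\beta(\varphi_i)=x_i+\epsilon_iY_i$ with constant coefficients, and the numbers $x_i=a_i'/a_i$ are distinct. Define vector series $\Phi_i$ by
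$$
\Phi_i(Y_i)=\frac{\varphi_i}{\sqrt{\beta(\varphi_i)}\;Y_i'} .
$$
On the plane $\ell=\ell_0-y\beta-\zeta\gamma$ we may normalize $a$ so that $a_i=\sqrt{\beta(\varphi_i)}$, with suitable branches. There $Y_i=(y+\zeta x_i)/(1-\zeta\epsilon_i)$ and $t_i=\beta(\varphi_i)Y_i'(1-\zeta\epsilon_i)$. By Lagrange's expansion, the relation $\sum a_ie_i=0$ becomes
$$
0=\sum_{i\ne k}\frac1{1-\zeta\epsilon_i}\Phi_i\Big(\frac{y+\zeta x_i}{1-\zeta\epsilon_i}\Big)=\sum_{m\ge0}\frac{\zeta^m}{m!}\frac{d^m}{dy^m}\sum_{i\ne k}(x_i+\epsilon_iy)^m\Phi_i(y).
$$
Hence $\sum_i(x_i+\epsilon_iy)^m\Phi_i(y)$ is a polynomial for every $m$. Solving this Vandermonde system, we see that the $\Phi_i$ are rational, and that they are polynomials if all the $\epsilon_i$ vanish. By the definition of $\Phi_i$,
\begin{equation}\label{sq}
\beta(\varphi_i)=\big(\beta(\Phi_i)\,Y_i'\big)^2,\qquad\varphi_i=\beta(\Phi_i)\,\Phi_i\,(Y_i')^2 .
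\end{equation}

{\em Step 2: the $\kappa_i$ vanish at $\ell_0$.} Fix $i$, evaluate $\lambda_i$ at $\ell_0$, and put $Y=\ell_0(\varphi_i)/\lambda_i(\varphi_i)$. By (\ref{lam}), $\beta_{a^{(k)}}(\varphi_i)$ is a constant multiple of $(1+\gamma_kY)\lambda_i(\varphi_i)$ for each $k\ne i$. If $\kappa_i(\ell_0)\ne0$, the constants $\gamma_k$ are distinct. The first formula of (\ref{sq}), used for two values $j,k$, then shows that $(1+\gamma_jY)/(1+\gamma_kY)$ is the square of a rational function of $Y$. This is impossible.

So all the $\kappa_i$ vanish at $\ell_0$. Consequently $\beta_u|_{L_i}=u_i^2\lambda_i$ there, and all the $\epsilon_i$ are zero. By (\ref{sq}),
\begin{equation}\label{poly}
\varphi_i=\Psi(Y)\,(Y')^2,\qquad\ell_0(\Psi)=Y\cdot(\hbox{square of a polynomial}),
\end{equation}
where $\Psi$ is a polynomial vector. By Lemma \ref{l:tr}, the same holds for the original row.

{\em Step 3: the rows are lines.} Each admissible $\ell_0$ gives a representation (\ref{poly}). Fix one of them, with variable $y$ and polynomial $\Psi$. Any other variable $Y$ is a rational function of $y$, and conversely, so the two are related by a M\"obius map. The quadratic differential $\varphi_i(dq^i)^2=\Psi(y)dy^2$ has a single pole, at infinity in both variables. Hence $Y$ is affine in $y$. It follows that, for every admissible $\ell_0$, the polynomial $\ell_0(\Psi)$ has exactly one root of odd multiplicity.

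Write $\Psi=G\Psi^\circ$, where the components of $\Psi^\circ$ are coprime. For $\ell_0$ in a nonempty Zariski open set, $\ell_0(\Psi^\circ)$ has $\deg\Psi^\circ\ge1$ simple roots, none of which is a root of $G$. Thus $\deg\Psi^\circ=1$ and $G$ is a square. This gives (\ref{lines}) with complex data.

The line $X_i$ and the quadratic differential are real, so the pole is real, and $y_i$ can be chosen real. Then $\Psi$ is real. A real polynomial which is a square in $\C[y]$ is a real square up to sign. So all the data in (\ref{lines}) can be taken real. Note also that $\lambda_i(B_i)=0$, because $Y$ is affine in $y_i$.

{\em Step 4: the signature.} Take $\ell_0$ real. On the continuation, $y_i(0)$ is the real root $\eta_i$ of $\ell_0(A_i+\eta_iB_i)=0$, and $e_i=(A_i+\eta_iB_i)/\big(y_i'(0)\ell_0(B_i)\big)$ at $\ell_0$. Let $\mu$ run over the real plane of relations among the vectors $A_i+\eta_iB_i$. Then $a_i=\mu_i\,y_i'(0)\ell_0(B_i)$ defines an element of $\A$ at $\ell_0$. From $\beta_a(B_i)=0$ and $\beta_a(\varphi_i(0))=a_i^2$ we get
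$$
\beta_a(A_i)=\hat\mu_i^2,\qquad\hat\mu_i=\mu_i\,\ell_0(B_i)/\pi_i(\eta_i)\in\mathbb R .
$$
Applying $\beta_a$ to (\ref{rel}) for the original rows gives
$$
\textstyle\sum_ig^{ii}\big(\hat\mu_i\,\pi_i(y_i)\,y_i'\big)^2=0 .
$$
The covectors $\sum_i\hat\mu_i\pi_i(y_i)\,dy_i$ therefore form a real totally null plane, and $n_\pm\ge2$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{t:main}
Let $(q^i)$ be irreducible conformal separable coordinates for a real-analytic metric $\mathbf G$ of dimension $n\ge4$ and signature $(n_+,n_-)$.

$(1)$ The metric is conformally flat if and only if the coordinates are cyclidic. In this case $(\ref{yam})$ is $R$-separable.

$(2)$ If $(\ref{yam})$ is $R$-separable and the coordinates are not cyclidic, then $n\ge5$, $n_+\ge2$, $n_-\ge2$, and the rows of the St\"ackel matrix have the form $(\ref{lines})$.

$(3)$ The situation described in $(2)$ occurs in every signature with $n\ge5$ and $n_\pm\ge2$.

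In particular, if $n=4$ or if $\mathbf G$ is Riemannian or Lorentzian, then $(\ref{yam})$ is $R$-separable if and only if $\mathbf G$ is conformally flat.
\end{theorem}

\begin{proof}
In cyclidic coordinates all the $X_i$ are equal to one rational normal curve of degree $n-2$. Whenever the $X_i$ have this property, Proposition \ref{p:ben} applies. Otherwise, $\mathbf G$ is not conformally flat by Propositions \ref{p:gen} and \ref{p:res}, and $R$-separation implies the conclusions of (2) by Propositions \ref{p:cub} and \ref{p:lines}. Statement (3) is proved in Section \ref{s:ex}.
\end{proof}

Statement (1) is essentially classical \cite{Bo,Ka}. Statements (2) and (3) are the new ones. For a general potential they have the following consequence.

\begin{corollary}\label{c:sch}
Under the assumptions of Theorem $\ref{t:main}$, let $n=4$ or let $\mathbf G$ be Riemannian or Lorentzian. Then any two of the following statements imply the third:

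{\rm(a)} $(\ref{sch})$ is FER-separable at the energy $E$;

{\rm(b)} $\mathbf G$ is conformally flat;

{\rm(c)} $\frac2{\hbar^2}(V-E)-c_n\Sc$ is a pseudo-St\"ackel factor.

In particular, if $\mathbf G$ is Einstein and $(\ref{sch})$ is FER-separable for $V=0$ and $E=-\frac{\hbar^2}2c_n\Sc$, then $\mathbf G$ has constant curvature.
\end{corollary}

\begin{proof}
The functions (\ref{comp}) for equations (\ref{yam}) and (\ref{sch}) differ by the function in (c), and the pseudo-St\"ackel factors form a vector space. A conformally flat Einstein metric has constant curvature.
\end{proof}

\begin{remark}\rm
For $n\ge4$, irreducibility cannot be replaced by the mere absence of conformally ignorable variables. On $\mathbb S^2\times\mathbb S^2$, with sphero-conical coordinates on each factor, no variable is conformally ignorable and (\ref{yam}) separates, but the metric is not conformally flat. The coupling is also essential, since the Laplace equation of (\ref{ben}) separates for arbitrary $f_i$. We do not classify the reducible systems, nor do we decide which rows of the form (\ref{lines}) satisfy (\ref{U}).
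\end{remark}

\section{\large An example: a scalar-flat metric separated by Airy functions}\label{s:ex}

Let $n\ge5$. Take distinct real numbers $\alpha_i$ and nonzero real numbers $\sigma_i$ such that
\begin{equation}\label{mom}
\textstyle\sum_i\sigma_i\alpha_i^j=0,\qquad j=0,1,2,3 .
\end{equation}
For $n=5$ one may choose $\alpha=(-2,-1,0,1,2)$ and $\sigma=(1,-4,6,-4,1)$. Put $u=\sum_k\alpha_kq^k$ and $v=\sum_kq^k$, and consider the diagonal metric
$$
g^{ii}=\sigma_i\,(u-\alpha_iv)
$$
near a point where $u=1$ and $v=0$.

The identity $\sum_i(u-\alpha_iv)(\gamma_i+\gamma q^i)=0$ holds for all constants $\gamma,\gamma_i$ with $\sum\gamma_i=\sum\alpha_i\gamma_i=0$. The corresponding columns $(\gamma_i+\gamma q^i)/\sigma_i$ span a space of dimension $n-1$ at each point. So the coordinates are conformal separable. They are irreducible because, for distinct indices,
$$
\partial_i\ln\Big|\frac{g^{jj}}{g^{ll}}\Big|=\frac{(\alpha_l-\alpha_j)(u-\alpha_iv)}{(u-\alpha_jv)(u-\alpha_lv)}\ne0 .
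$$

Since $\partial_ig^{ii}=0$, formulas (\ref{two}) hold with $m_k=\ln|g^{kk}|$. On functions of $u$ and $v$ we have $\partial_i=\alpha_i\partial_u+\partial_v$. So each square bracket in (\ref{two}) is a quadratic polynomial in $\alpha_i$, with coefficients independent of $i$. By (\ref{mom}), both expressions in (\ref{two}) vanish. Thus $\Sc=0$, and (\ref{yam}) is the Laplace equation. It is $R$-separable by Theorem \ref{t:CR}, and its separated solutions are given by the Airy equations
$$
\psi=\prod_k|u-\alpha_kv|^{1/4}\prod_i\phi_i(q^i),\qquad\sigma_i\phi_i''=(\gamma_i+\gamma q^i)\,\phi_i .
$$
The metric is not conformally flat. Indeed, by (\ref{Kkij}), the rational function $K^k_{ij}$ has a double pole along $u=\alpha_kv$, whereas $K^l_{ij}$ has no pole there for $l\ne k$.

At the chosen point the signature is that of $(\sigma_i)$. For $n=5$, the choices $\pm(1,-4,6,-4,1)$ give $(3,2)$ and $(2,3)$. For $n>5$, add further distinct $\alpha_i$, with small $\sigma_i$ of arbitrary signs, and restore (\ref{mom}) by a small change of $\sigma_1,\dots,\sigma_4$. In this way every signature with $n\ge5$ and $n_\pm\ge2$ is obtained, which completes the proof of Theorem \ref{t:main}.

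\end{document}
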